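\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A physical-space proof of the $L^4$ continuation criterion for energy-critical Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Schr\"odinger map from $\R^{2+1}$ into $\Sp^2$ or $\H^2$ stays regular while its gradient lies in $L^4_{t,x}$. This contains the continuation theorem of Dodson and Smith and removes its energy threshold. The proof rests on one virial identity and one modified energy, with no choice of gauge, heat flow, or frequency decomposition.
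\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be the sphere $\Sp^2$ ($\mu = 1$) or the hyperbolic plane $\H^2$ ($\mu = -1$). Put $\eta_\mu := \diag(1,1,\mu)$ and realize $M$ as the surface $y \cdot \eta_\mu y = \mu$ in $\R^3$, keeping only the upper sheet when $\mu = -1$. The metric is $\ip{X}{Y} := X \cdot \eta_\mu Y$, and lengths of tangent vectors are measured in it. With $X \times_\mu Y := \eta_\mu (X \times Y)$, a Schr\"odinger map is a solution $\phi : I \times \R^2 \to M$ of
\begin{equation} \label{SM}
\partial_t \phi = \phi \times_\mu \Delta \phi .
\end{equation}
The energy $E(\phi) := \frac12 \int |\nabla \phi|^2 dx$ is conserved. It is also unchanged by the symmetry
\begin{equation} \label{scaling}
\phi(t,x) \mapsto \phi(\lambda^2 t, \lambda x),
\end{equation}
which makes the equation energy critical. For $\mu = 1$, \eqref{SM} is the Landau--Lifshitz equation of the Heisenberg ferromagnet; see \cite{SSB}.

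Fix $Q \in M$, let $H^k_Q$ be the set of maps $\phi : \R^2 \to M$ with $\phi - Q \in H^k$, and let $H^\infty_Q := \bigcap_k H^k_Q$. Thus $H^3_Q$ consists of the maps in $\dot H^1 \cap \dot H^3$ with finite mass. The only facts about \eqref{SM} that we quote are classical.

\begin{thm}[Local theory \cite{DW, Mc}] \label{thm:local}
\textup{(i)} Two solutions of \eqref{SM} in $L^\infty_t([0,T] : \dot H^1 \cap \dot H^3)$ with the same initial value coincide.

\textup{(ii)} Each $\phi_0 \in H^\infty_Q$ is the initial value of a solution in $C([0,T] : H^\infty_Q)$, where $T > 0$ depends only on an upper bound for $\nm{\phi_0 - Q}_{H^3}$.
\end{thm}

For (i) see also \cite{SW}. Part (ii) is needed only for compact targets, since a map into $\H^2$ can be projected to a closed hyperbolic surface and the solution lifted back.

Maps of small energy are global, by \cite{BIKT11} for the sphere and \cite{Li} for compact K\"ahler targets. There are large data theorems under symmetry \cite{GK, BIKT13, BIKT16}, and maps into $\Sp^2$ can blow up \cite{MRR}. Without symmetry, Smith \cite{Sm} proved regularity of energy-dispersed maps under an a priori $L^4_{t,x}$ bound. Dodson and Smith \cite[Theorem 1.2]{DS} then showed that a solution of finite mass, with $E < 4\pi$ if $M = \Sp^2$, can be continued provided that
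\[
\nm{\nabla \phi}_{\ell^2 L^4} := \Big( \sum_{k} \nm{P_k \nabla \phi}_{L^4_{t,x}}^2 \Big)^{\frac12}
\]
is small, or merely finite; here $P_k$ are the Littlewood--Paley projections. Their proof uses the caloric gauge, the function spaces of \cite{BIKT11}, and the bilinear estimates of \cite{Do}. Chung and Han \cite{CH} recently gave a version for the sphere that dispenses with a frame but keeps the heat flow, the dyadic spaces, and the hypotheses.

We prove a stronger statement by integration by parts. Let $D$ be the covariant derivative along $\phi$ and set
\[
\Lambda(t) := \nm{D \nabla \phi(t)}_{L^2_x} + \nm{D^2 \nabla \phi(t)}_{L^2_x}^{\frac12} .
\]
This quantity is multiplied by $\lambda$ under \eqref{scaling}, and it vanishes only for constant maps.

\begin{thm}[Main result] \label{thm:main}
Let $M \in \{\Sp^2, \H^2\}$ and let $I = [t_0, t_1)$ be bounded. Suppose that $\phi \in L^\infty_{t,\mathrm{loc}}(I : \dot H^1 \cap \dot H^3)$ is a nonconstant solution of \eqref{SM} of energy $E$, with $\phi(t_0) \in H^3_Q$ and
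\[
S := \nm{\nabla \phi}_{L^4_{t,x}(I \times \R^2)} < \infty .
\]
Then $\phi$ extends to a unique solution in $L^\infty_t([t_0, t_1 + T] : \dot H^1 \cap \dot H^3)$, and on this interval $\Lambda(t) \leq L$, where
\[
L := e^{C(E)(1 + S^4)} \Lambda(t_0), \qquad T := c \, E^{-1} L^{-2},
\]
and $c > 0$ is an absolute constant.
\end{thm}

The square function estimate gives $S \lesssim \nm{\nabla \phi}_{\ell^2 L^4}$, so Theorem \ref{thm:main} implies \cite[Theorem 1.2]{DS} for both targets, with no restriction on the energy. The underlying a priori estimate is stated in \S \ref{sec:main}. It also yields global regularity at small energy. We neither use nor recover the frequency envelope bounds of \cite[Theorem 4.1]{DS}.

\begin{rem}
In \cite{DS} the extension time is written $T(\varepsilon)$, where $\varepsilon$ bounds the $\ell^2 L^4$ norm. It comes from the local theory there, and must be understood to depend on the data as well. Indeed, every solution has small norm on short intervals, so a time independent of the data would assert unconditional global existence. Theorem \ref{thm:main} makes the dependence explicit.
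\end{rem}

Our main tool is the bilinear virial identity of Planchon and Vega \cite{PV}, a form of the interaction Morawetz identity \cite{CKSTT, CGT}. It was brought to Schr\"odinger maps, one frequency at a time, in \cite{Sm, Do}, and it is central to the work of Ifrim and Tataru on cubic quasilinear flows \cite{IT}. The same computation underlies the div-curl lemma of Zhou. Wang and Zhou \cite{WZ} used that lemma to treat the one-dimensional periodic flow directly from its balance laws, which is the closest precedent for our approach. In higher dimensions it has been combined with frequency decompositions \cite{TZ}, and with the caloric gauge and $U^p$--$V^p$ spaces to treat small critical data \cite{ZZ}. Modified energies built from time derivatives are also a known device; see \cite{PTV}.

What we add is the following observation. Apply the virial identity to the pair $u = (\nabla \phi, D \nabla \phi)$, without localizing in frequency. The identity controls the defect $r = Du - i \xi u$, which measures how far $u$ is from a plane wave. The curvature terms vanish on plane waves, and as a result every error in the argument is bounded pointwise by the single expression $|\nabla \phi| |u|^2 |r|$. The factor $|\nabla \phi|$ lets the $L^4$ norm make these errors small.

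\section{The differentiated system} \label{sec:system}

Except in the proof of Theorem \ref{thm:main}, $\phi \in C(I : H^\infty_Q)$ denotes a solution on a compact interval $I = [t_0, t_1]$. This regularity justifies all the integrations by parts below. Greek indices range over $\{0,1,2\}$, with $\partial_0 = \partial_t$. Latin indices range over $\{1,2\}$ and are summed when repeated. The symbols $\nabla$ and $D$ without an index refer to spatial derivatives. We write $\nm{\cdot}_p$ for the $L^p(\R^2)$ norm. Implicit constants are absolute unless stated otherwise.

For a vector field $X$ along $\phi$, put $iX := \phi \times_\mu X$. This is rotation by a right angle, so $i^2 = -1$ and $\ip{iX}{Y} = -\ip{X}{iY}$, and it commutes with $D_\alpha$. Set $\psi_\alpha := \partial_\alpha \phi$ and $\psi := (\psi_1, \psi_2)$. Then
\begin{equation} \label{Gauss}
D_\alpha X = \partial_\alpha X + \mu \ip{\psi_\alpha}{X} \phi .
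\end{equation}
The connection is metric and torsion free, and $M$ has curvature $\mu$. Hence, as in \cite{CSU} but without choosing a frame,
\begin{equation} \label{relations}
D_\alpha \psi_\beta = D_\beta \psi_\alpha, \qquad
[D_\alpha, D_\beta] = i F_{\alpha \beta}, \qquad
F_{\alpha \beta} := \mu \ip{\psi_\alpha}{i \psi_\beta},
\end{equation}
and \eqref{SM} reads $\psi_0 = i D_j \psi_j$. Applying $D_\alpha$ to the last equation gives
\begin{equation} \label{psi-eq}
D_t \psi_\alpha = i D_j D_j \psi_\alpha + F_{j \alpha} \psi_j .
\end{equation}
We also record two consequences of \eqref{relations}. The first is the commutator formula
\begin{equation} \label{comm}
[D_\ell, D_j D_j] = 2 i F_{\ell j} D_j + i (\partial_j F_{\ell j}) .
\end{equation}
The second is $\partial_t \frac12 |\psi|^2 = \partial_j \ip{\psi_j}{\psi_0}$, which gives conservation of energy even for solutions in $L^\infty_t H^3_Q$.

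Our unknown is the six-tuple of vector fields
\[
u := (\psi_k, D_\ell \psi_k)_{k, \ell = 1, 2},
\]
on which $i$ and $D_\alpha$ act componentwise; inner products of tuples are summed over components. By \eqref{psi-eq} and \eqref{comm},
\begin{equation} \label{u-eq}
D_t u = i D_j D_j u + G,
\end{equation}
where the components of $G$ corresponding to $\psi_k$ and $D_\ell \psi_k$ are, respectively,
\[
F_{jk} \psi_j
\qquad \text{and} \qquad
D_\ell (F_{jk} \psi_j) + i F_{0 \ell} \psi_k - 2 F_{\ell j} D_j \psi_k - (\partial_j F_{\ell j}) \psi_k .
\]
In particular
\begin{equation} \label{G-bound}
|G| \lesssim |F_{12}| |u| + h |\psi|, \qquad h := |F_{01}| + |F_{02}| + |\nabla F_{12}| .
\end{equation}

The next lemma is pointwise algebra.

\begin{lem}[Null structure] \label{lem:null}
Fix $(t,x)$ and any $\xi \in \R^2$, and set
\[
r_j := D_j u - i \xi_j u, \qquad r := (r_1, r_2), \qquad N := |\psi| |u|^2 |r| .
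\]
Then at $(t,x)$ we have
\begin{align}
(|G| + |F_{12}| |u|) |Du| + h |u|^2 &\lesssim N, \label{null1} \\
|\ip{u}{G}| + |\ip{iu}{G} - 2 \mu F_{12}^2| &\lesssim N. \label{null2}
\end{align}
\end{lem}

\begin{proof}
The first two components of $r_j$ give
\begin{equation} \label{plane}
D_j \psi_k = i \xi_j \psi_k + O(|r|) .
\end{equation}
The left side is a component of $u$, so $|\xi| |\psi| \lesssim |u| + |r|$. It is also symmetric in $j$ and $k$, so $\xi_1 \psi_2 - \xi_2 \psi_1 = O(|r|)$. Pairing this with $i \psi_1$ and with $i \psi_2$ yields
\begin{equation} \label{xiF}
|\xi| |F_{12}| \lesssim |\psi| |r| .
\end{equation}
Now insert \eqref{plane} into
\[
\partial_j F_{12} = \mu \ip{D_j \psi_1}{i \psi_2} + \mu \ip{\psi_1}{i D_j \psi_2},
\qquad
F_{0k} = \mu \ip{D_j \psi_j}{\psi_k} .
\]
In the first formula the terms containing $\xi$ cancel. In the second they add up to $\xi_j F_{kj}$, to which \eqref{xiF} applies. Thus $h \lesssim |\psi| |r|$. The same two formulas show that $h \lesssim |\psi| |u|$, so
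\[
h \lesssim |\psi| \min(|u|, |r|) .
\]
In particular $h |u|^2 \lesssim N$. Using $|Du| \leq |\xi| |u| + |r|$ and $|\psi| \leq |u|$, we also get
\begin{align*}
|F_{12}| |u| |Du| &\lesssim |\xi| |F_{12}| |u|^2 + |\psi|^2 |u| |r| \lesssim N, \\
h |\psi| |Du| &\lesssim h |u| (|u| + |r|) \lesssim |\psi| |u| \min(|u|, |r|) (|u| + |r|) \lesssim N .
\end{align*}
With \eqref{G-bound} this proves \eqref{null1}.

For \eqref{null2}, the components $\psi_k$ of $u$ contribute $F_{jk} \ip{\psi_k}{\psi_j} = 0$ to $\ip{u}{G}$, and they contribute $F_{jk} \ip{i \psi_k}{\psi_j} = 2 \mu F_{12}^2$ to $\ip{iu}{G}$. The other components contribute at most $|D\psi| |G| \leq |Du| |G|$, which is $O(N)$ by \eqref{null1}.
\end{proof}

\section{Estimates along lines} \label{sec:lines}

We take $\xi_1$ to be the mean frequency of $u$ across the line on which $x_1$ is constant. Define functions of $(t, x_1)$ by
\[
m := \int_\R |u|^2 dx_2, \qquad
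p := \int_\R \ip{iu}{D_1 u} \, dx_2, \qquad
n := \int_\R |D_1 u|^2 dx_2, \qquad
\xi_1 := \frac{p}{m},
\]
with $\xi_1 := 0$ where $m = 0$. Expanding the square shows that $\nm{r_1}_{L^2_{x_2}}^2 \leq n$ and
\begin{equation} \label{V1}
\cV_1 := \int_I \int_\R m \, \nm{r_1}_{L^2_{x_2}}^2 \, dx_1 dt = \int_I \int_\R (mn - p^2) \, dx_1 dt .
\end{equation}
Define $\xi_2(t, x_2)$ and $\cV_2$ by exchanging the roles of $x_1$ and $x_2$. From now on $r$ and $N$ refer to this choice of $\xi$, which we never differentiate. Set
\[
\cV := \cV_1 + \cV_2, \qquad
\cN := \int_{I \times \R^2} N, \qquad
S := \nm{\psi}_{L^4(I \times \R^2)} .
\]
All space-time integrals below are finite, because $u$ is bounded and $\nm{r}_2 \leq \nm{Du}_2$.

\begin{lem} \label{lem:lines}
We have $\cN \lesssim \cV$ and $\cN \lesssim S^{\frac23} \cV^{\frac56}$.
\end{lem}

\begin{proof}
We slice as in the usual proof of Ladyzhenskaya's inequality. Let $Y_j := \int_{I \times \R^2} |u|^3 |r_j|$. Since $\ip{u}{iu} = 0$, we have $\partial_2 |u|^4 = 4 |u|^2 \ip{u}{r_2}$. So for fixed $(t, x_1)$,
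\[
\sup_{x_2} |u|^4 \leq 2 \int_\R |u|^3 |r_2| \, dx_2
\qquad \text{and} \qquad
\int_\R |u|^3 |r_1| \, dx_2 \leq \Big( \sup_{x_2} |u|^2 \Big) m^{\frac12} \nm{r_1}_{L^2_{x_2}} .
\]
Cauchy--Schwarz in $(t, x_1)$ gives $Y_1^2 \leq 2 Y_2 \cV_1$, and by symmetry $Y_2^2 \leq 2 Y_1 \cV_2$. Therefore
\begin{equation} \label{Y}
\int_{I \times \R^2} |u|^3 |r| \leq Y_1 + Y_2 \lesssim \cV ,
\end{equation}
which implies the first claim.

Both $\psi$ and $D_2 \psi$ are parts of $u$, so $\sup_{x_2} |\psi|^2 \leq \int |\psi| |D_2 \psi| \, dx_2 \leq m$. Hence
\[
\int_\R |\psi|^3 |r_1| \, dx_2 \leq \nm{\psi}_{L^4_{x_2}}^2 \, m^{\frac12} \nm{r_1}_{L^2_{x_2}} .
\]
Applying Cauchy--Schwarz again, and treating $r_2$ in the same way, we find
\begin{equation} \label{Z}
\int_{I \times \R^2} |\psi|^3 |r| \lesssim S^2 \cV^{\frac12} .
\end{equation}
Since $N = (|\psi|^3 |r|)^{\frac13} (|u|^3 |r|)^{\frac23}$, the second claim follows from \eqref{Y}, \eqref{Z}, and H\"older's inequality.
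\end{proof}

We will also use the Gagliardo--Nirenberg inequalities
\begin{equation} \label{GN}
\nm{X}_4^2 \lesssim \nm{X}_2 \nm{DX}_2, \qquad
\nm{X}_6^3 \lesssim \nm{X}_2 \nm{DX}_2^2 .
\end{equation}
They hold for tuples of vector fields along $\phi$ because $|\nabla |X|| \leq |DX|$.

\section{The main result} \label{sec:main}

Here we state the a priori estimate and deduce Theorem \ref{thm:main} from it.

\begin{thm}[Main technical result] \label{thm:tech}
For each $E_0 > 0$ there are $\varepsilon > 0$ and $C_0 \geq 2$ with the following property. If $\phi \in C(I : H^\infty_Q)$ solves \eqref{SM} on $I = [t_0, t_1]$, with $E(\phi) \leq E_0$ and $S \leq \varepsilon$, then
\[
\sup_I \Lambda \leq C_0 \Lambda(t_0) .
\]
If $E_0$ is smaller than an absolute constant, the hypothesis on $S$ can be omitted.
\end{thm}

The proof is a continuity argument in $\cN$. In \S \ref{sec:bounds} we bound $\cV$ and the Sobolev norms of $u$ in terms of $\cN$. In \S \ref{sec:close} we combine these bounds with Lemma \ref{lem:lines}.

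When $S$ is large, $I$ can be split into at most $1 + S^4/\varepsilon^4$ intervals to which Theorem \ref{thm:tech} applies. So every smooth solution with energy at most $E_0$ obeys
\begin{equation} \label{exp}
\sup_I \Lambda \leq e^{C(E_0)(1 + S^4)} \Lambda(t_0) .
\end{equation}
The following lemma converts this into a bound on the map.

\begin{lem} \label{lem:map}
The quantity $\sup_I \nm{\phi - Q}_{H^3}$ is bounded in terms of $\nm{\phi(t_0) - Q}_{H^3}$, $|I|$, and $\sup_I \Lambda$.
\end{lem}

\begin{proof}
The function $d := \dist(\phi, Q)$ satisfies $|\partial_t d| \leq |\psi_0| \lesssim |D\psi|$ and $|\nabla d| \leq |\psi|$. By energy conservation and \eqref{GN}, this bounds $\nm{d}_2$ and $\nm{\nabla d}_4$, and hence $\nm{d}_\infty$. Thus $\phi$ stays in a fixed compact subset of $M$, where Euclidean and Riemannian lengths are comparable. There \eqref{Gauss} bounds the Euclidean lengths of $\nabla^2 \phi$ and $\nabla^3 \phi$ by multiples of $|D\psi| + |\psi|^2$ and $|D^2 \psi| + |\psi| |D\psi| + |\psi|^3$. These are controlled in $L^2$ by \eqref{GN}.
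\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By mollifying and projecting to $M$, choose data in $H^\infty_Q$ that converge to $\phi(t_0)$ in $H^3$. Let $\phi^\nu$ be the corresponding maximal smooth solutions. By \eqref{Gauss}, $E$ and $\Lambda$ are continuous on $H^3_Q$, so we may assume $E(\phi^\nu) \leq 2E$ and $\Lambda^\nu(t_0) \leq 2 \Lambda(t_0)$. Put
\[
\sigma_\nu(t) := \int_{t_0}^t \nm{\psi^\nu(s)}_4^4 \, ds .
\]
As long as $\sigma_\nu(t) \leq S^4 + 2$, \eqref{exp} gives $\Lambda^\nu(t) \leq L$ for a suitable $C(E)$. Then \eqref{GN} gives $\sigma_\nu'(t) \leq 1/T$ for a suitable $c$.

By Lemma \ref{lem:map} and Theorem \ref{thm:local}(ii), $\phi^\nu$ therefore exists up to the first time $\tau_\nu$ at which either $\tau_\nu = t_1 + T$ or $\sigma_\nu(\tau_\nu) = S^4 + 2$. In both cases $\tau_\nu \geq t_0 + T$. On $[t_0, \tau_\nu]$, the functions $\phi^\nu - Q$ are bounded in $H^3$ and $\partial_t \phi^\nu$ are bounded in $H^1$, uniformly in $\nu$.

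Pass to a subsequence along which $\tau_\nu \to \tau$ and, by Arzel\`a--Ascoli, $\phi^\nu$ and $\nabla \phi^\nu$ converge locally uniformly on $[t_0, \tau) \times \R^2$. The limit $\tilde \phi$ is a solution in $L^\infty_t([t_0, \tau) : H^3_Q)$, and it satisfies $\Lambda \leq L$ by weak lower semicontinuity. By Theorem \ref{thm:local}(i) it agrees with $\phi$ wherever both are defined.

Fix $t < \tau$. The functions $|\psi^\nu(t)|$ converge pointwise to $|\tilde \psi(t)|$, and their $L^2$ norms converge because energy is conserved. Hence they converge in $L^2$. As they are uniformly bounded, they also converge in $L^4$. Since $\sigma_\nu' \leq 1/T$, dominated convergence yields
\[
\lim_{\nu \to \infty} \sigma_\nu(\tau_\nu) = \int_{t_0}^{\tau} \nm{\tilde \psi(s)}_4^4 \, ds \leq S^4 + \frac{(\tau - t_1)_+}{T} \leq S^4 + 1 .
\]
So $\tau_\nu = t_1 + T$ for large $\nu$, and $\tilde \phi$ is the required extension. It is unique by Theorem \ref{thm:local}(i).
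\end{proof}

\begin{rem}
For small energy, the last sentence of Theorem \ref{thm:tech} and Lemma \ref{lem:map} show that the $\phi^\nu$ are global, and the same limit gives a global solution for data in $H^3_Q$. This reproves the global regularity assertion of \cite{BIKT11} in two dimensions.
\end{rem}

\section{Bounds along the flow} \label{sec:bounds}

Set
\[
K^2 := \sup_{t \in I} \big( \nm{u(t)}_2^2 + \nm{Du(t)}_2^2 \big), \qquad
K_0^2 := \nm{u(t_0)}_2^2 + \nm{Du(t_0)}_2^2 .
\]

\begin{lem}[Virial estimate] \label{lem:virial}
We have $\cV \lesssim K^4 + K^2 \cN$.
\end{lem}

\begin{proof}
By symmetry it is enough to bound $\cV_1$. Let $J_j := \ip{iu}{D_j u}$. From \eqref{u-eq},
\begin{equation} \label{mass}
\partial_t |u|^2 + 2 \partial_j J_j = 2 \ip{u}{G} .
\end{equation}
Commuting $D_t$ with $D_1$ gives
\[
\partial_t J_1 = \partial_1 \ip{iu}{D_t u} + 2 \ip{i D_t u}{D_1 u} + F_{01} |u|^2 ,
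\]
and by \eqref{u-eq} and \eqref{relations},
\begin{align*}
\ip{iu}{D_t u} &= \tfrac12 \Delta |u|^2 - |Du|^2 + \ip{iu}{G}, \\
2 \ip{i D_t u}{D_1 u} &= -2 \partial_j \ip{D_j u}{D_1 u} + \partial_1 |Du|^2 + 2 F_{21} J_2 + 2 \ip{iG}{D_1 u} .
\end{align*}
Integrating in $x_2$, and writing a prime for $\partial_1$, we obtain the one-dimensional balance laws
\[
\partial_t m + 2 p' = g_1, \qquad
\partial_t p + \big( 2n - \tfrac12 m'' \big)' = g_2 + g_3' ,
\]
where $g_1, g_2, g_3$ are the integrals in $x_2$ of
\[
2 \ip{u}{G}, \qquad
F_{01} |u|^2 + 2 F_{21} J_2 + 2 \ip{iG}{D_1 u} + 4 \mu F_{12} \partial_1 F_{12}, \qquad
\ip{iu}{G} - 2 \mu F_{12}^2 ,
\]
respectively. Each of these three expressions is $O(N)$ by Lemma \ref{lem:null}; for the last term of the second, note that $|F_{12} \partial_1 F_{12}| \lesssim |u|^2 h$. So the $g$'s have norm $O(\cN)$ in $L^1(I \times \R)$.

Let $W(t, x_1) := \int_{-\infty}^{x_1} m(t,y) \, dy$. The balance laws give
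\[
\frac{d}{dt} \int_\R W p \, dx_1
= \int_\R \Big( 2 (mn - p^2) + \tfrac12 (m')^2 \Big) dx_1
+ \int_\R \Big( p \int_{-\infty}^{x_1} g_1 \, dy + W g_2 - m g_3 \Big) dx_1 .
\]
At each time $\nm{W}_{L^\infty}$, $\nm{p}_{L^1}$, and $\nm{m}_{L^\infty} \leq \nm{m'}_{L^1}$ are all $O(K^2)$. Integrate over $I$, discard the term $(m')^2 \geq 0$, and use \eqref{V1}.
\end{proof}

To control $Du$ we use the second variation of the energy in the direction $\partial_t \phi$. With $v := \psi_0$ and $f_j := F_{0j} = \mu \ip{v}{i \psi_j}$, it is
\[
\cE(t) := \int_{\R^2} \big( |Dv|^2 - \mu f_j f_j \big) \, dx .
\]

\begin{lem}[Modified energy] \label{lem:modified}
We have
\begin{equation} \label{flux}
\frac{d\cE}{dt} = 12 \mu \int_{\R^2} \ip{\psi_j}{v} \ip{v}{D_j v} \, dx ,
\end{equation}
and consequently $|\cE(t) - \cE(t_0)| \lesssim \cN$ for $t \in I$.
\end{lem}

\begin{proof}
Equation \eqref{psi-eq} with $\alpha = 0$ says that $-D_j D_j v = i D_t v + i f_j \psi_j$. Therefore
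\[
\frac12 \frac{d}{dt} \int |Dv|^2
= \int \big( - \ip{D_j D_j v}{D_t v} + f_j \ip{iv}{D_j v} \big)
= \int f_j \big( \ip{i \psi_j}{D_t v} + \ip{iv}{D_j v} \big) .
\]
Since $D_t \psi_j = D_j v$, we also have $\mu \partial_t f_j = \ip{i \psi_j}{D_t v} - \ip{iv}{D_j v}$. Subtracting,
\[
\frac{d\cE}{dt} = 4 \int f_j \ip{iv}{D_j v} .
\]
Expanding $\ip{\psi_j}{D_j v}$ in the orthogonal pair $v, iv$ gives
\[
\mu f_j \ip{iv}{D_j v} = \ip{\psi_j}{v} \ip{v}{D_j v} - |v|^2 \ip{\psi_j}{D_j v} .
\]
Here $\ip{\psi_j}{D_j v} = \partial_j \ip{\psi_j}{v}$, because $D_j \psi_j = -iv$ is orthogonal to $v$. Integrating the last term by parts proves \eqref{flux}.

Finally, $v$ is $i$ times a sum of two components of $u$. So $|v| \lesssim |u|$ and
\[
|\ip{v}{D_j v}| = |\ip{v}{D_j v - i \xi_j v}| \lesssim |u| |r| .
\]
The integrand in \eqref{flux} is thus $O(N)$.
\end{proof}

\begin{lem}[Energy estimate] \label{lem:energy}
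With $a := K_0^2 + \cN$, we have $K^2 \lesssim a + a^3$.
\end{lem}

\begin{proof}
By \eqref{mass} and \eqref{null2}, $\nm{u(t)}_2^2 \lesssim a$ on $I$. It remains to compare $\cE$ with $\nm{Du}_2^2$ at a fixed time. By \eqref{GN},
\[
R := \int |\psi|^2 |D\psi|^2 \leq \nm{\psi}_4^2 \nm{D\psi}_4^2 \lesssim \nm{u}_2^3 \nm{Du}_2,
\qquad
\nm{\psi}_6^6 \lesssim \nm{u}_2^6 .
\]
Since $|f_j| \lesssim |\psi| |D\psi|$, we have $\cE = \nm{Dv}_2^2 + O(R)$. In particular $\cE(t_0) \lesssim K_0^2 + K_0^4$, so Lemma \ref{lem:modified} gives $\cE(t) \lesssim a + a^3$.

Two integrations by parts and \eqref{comm} show that $\nm{D^2 \psi}_2^2 = \nm{D_j D_j \psi}_2^2 + O(R)$. By \eqref{psi-eq}, $i D_j D_j \psi_k = D_k v + O(|\psi|^3)$. Hence
\[
\nm{Du}_2^2 = \nm{D\psi}_2^2 + \nm{D^2 \psi}_2^2
\leq \nm{u}_2^2 + 2 \cE + C \nm{u}_2^3 \nm{Du}_2 + C \nm{u}_2^6 .
\]
Young's inequality absorbs the factor $\nm{Du}_2$ on the right, and $\nm{Du}_2^2 \lesssim a + a^3$ follows.
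\end{proof}

\section{Closing the argument} \label{sec:close}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
If $\Lambda(t_0) = 0$, then the energy vanishes and there is nothing to prove. Otherwise we may give $\Lambda(t_0)$ any positive value by means of \eqref{scaling}, which changes neither $E$ nor $S$. Let $\cN(t)$, $\cV(t)$, and $K(t)$ denote the quantities above for the interval $[t_0, t]$. The function $\cN(t)$ is continuous and vanishes at $t_0$.

Normalize $\Lambda(t_0) = 1$, so that $K_0^2 \leq 2 E_0 + 3$. Suppose that $\cN(t) \leq 1$. Lemmas \ref{lem:energy}, \ref{lem:virial}, and \ref{lem:lines} give, in this order,
\[
K(t) \lesssim_{E_0} 1, \qquad
\cV(t) \lesssim_{E_0} 1, \qquad
\cN(t) \lesssim_{E_0} \varepsilon^{\frac23} .
\]
If $\varepsilon$ is small in terms of $E_0$, the last bound improves our assumption to $\cN(t) \leq \frac12$. By continuity $\cN(t) \leq 1$ on all of $I$. Therefore
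\[
\sup_I \Lambda \leq K + K^{\frac12} \lesssim_{E_0} 1 = \Lambda(t_0) .
\]

For the last assertion, let $E_0 \leq \delta^2 \leq 1$ and normalize $\Lambda(t_0) = \delta$, so that $K_0 \lesssim \delta$. Suppose that $\cN(t) \leq \delta^2$. The same three lemmas give
\[
K(t) \lesssim \delta, \qquad
\cV(t) \lesssim \delta^4, \qquad
\cN(t) \lesssim \cV(t) \lesssim \delta^4 .
\]
The assumption improves once $\delta$ is fixed as a small absolute constant, and we conclude that $\sup_I \Lambda \lesssim \delta^{-\frac12} \Lambda(t_0)$.
\end{proof}

\end{document}
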